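\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\di}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Multiple blow-up: a short proof]{A short proof of multiple blow-up for the Liouville equation with singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of D'Aprile on the problem
$$-\Delta u=\e^2e^u-4\pi\sum_{p\in Z}\alpha_p\delta_p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
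where $\Omega$ is a bounded planar domain. If $N\le\sum_{p\in Z}\lceil\alpha_p\rceil$ and no weight $\alpha_p>0$ is one of $1,\dots,N-1$, there are solutions blowing up at $N$ distinct points of $\Omega\setminus Z$ as $\e\to0$. Liouville's formula turns the finite-dimensional reduction into an application of the implicit function theorem, and one rescaling gives the compactness needed to solve the reduced problem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, let $Z\subset\Omega$ be finite, and let a weight $\alpha_p>0$ be attached to each $p\in Z$. The subject of this note is the concentration, as $\e\to0^+$, of distributional solutions of
\begin{equation}\label{P}
\left\{\begin{aligned}
&-\Delta u=\e^2e^u-4\pi\sum_{p\in Z}\alpha_p\delta_p&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
a problem which comes from the theory of planar vortices. Write
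$$G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$$
for the Dirichlet Green's function of $-\Delta$ in $\Omega$. Blow-up away from the sources is governed by
$$\Psi(\xi)=\frac12\sum_{j=1}^NH(\xi_j,\xi_j)-\sum_{p\in Z}\frac{\alpha_p}2\sum_{j=1}^NG(\xi_j,p)+\frac12\sum_{j\ne k}G(\xi_j,\xi_k),$$
a function on the configuration space
$$\M=\big\{\xi=(\xi_1,\dots,\xi_N)\in(\Omega\setminus Z)^N\ \big|\ \xi_j\ne\xi_k\text{ for }j\ne k\big\}.$$

For $Z=\emptyset$, blow-up configurations with bounded mass are critical points of $\Psi$ (\cite{NS}). In the converse direction, Weston (\cite{W}) used Liouville's formula (\cite{Li}) to construct one-point blow-up in simply connected domains. Baraket and Pacard (\cite{BP}) obtained solutions from nondegenerate critical points of $\Psi$, and nondegeneracy was weakened to topological stability in \cite{DKM} and \cite{EGP}.

For $Z\neq\emptyset$, solutions concentrating at the sources were found in \cite{E}. Del Pino, Kowalczyk and Musso (\cite{DKM}) produced $N<1+\alpha_p$ blow-up points away from a single source $p$; in the disc with a source at the centre this range is sharp (\cite{CLLW}). The case of several sources is the following theorem of D'Aprile (\cite[Theorem 1.1]{D}).

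\begin{theorem}\label{main}
Let $\partial\Omega$ be of class $C^2$ and let $N\ge2$ be an integer. Suppose that
\begin{equation}\label{h1}
\alpha_p\notin\{1,\dots,N-1\}\quad\text{for all }p\in Z,
\end{equation}
\begin{equation}\label{h2}
N=\sum_{p\in Z}N_p\quad\text{for some integers }0\le N_p<1+\alpha_p.
\end{equation}
Then there are $\xi^*\in\M$ and, for every small $\e>0$, a solution $u_\e$ of \eqref{P} such that, as $\e\to0$,
$$\e^2e^{u_\e}\to8\pi\sum_{j=1}^N\delta_{\xi_j^*}$$
in the sense of measures, and
$$u_\e=-4\pi\sum_{p\in Z}\alpha_pG(\cdot,p)+8\pi\sum_{j=1}^NG(\cdot,\xi_j^*)+o(1)$$
uniformly outside any neighbourhood of $\{\xi_1^*,\dots,\xi_N^*\}$.
\end{theorem}

The proof in \cite{D} quotes from \cite{DKM} a Lyapunov--Schmidt reduction, which rests on uniform estimates for the linearization at a sum of bubbles. It then sets up a max-min scheme in a superlevel set of an auxiliary function. Constrained critical points on the boundary of that set are excluded by an analysis in five cases, involving two Lagrange multipliers, nested clusters and boundary expansions of $H$. The same scheme is used on closed surfaces in \cite{DE}.

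Our aim is to prove Theorem \ref{main} without any of these ingredients. There are two simplifications.

First, near each blow-up point we use an \emph{exact} solution, given by Liouville's formula. What remains is an equation outside $N$ discs of fixed radius. It is a regular perturbation of Laplace's equation, and the only operator to be inverted is $\Delta$. The resulting reduced equation is real analytic in $\e^2$ up to $\e=0$. This is why we obtain convergence of the whole family $u_\e$; a $C^1$ expansion of the reduced energy gives, by itself, only convergence along subsequences.

Secondly, we look at a degenerating configuration only at its \emph{smallest} length scale $\rho$. There one sees a plane with at most one source, or a half-plane, and in each case a one-line identity shows that there is no equilibrium. Hence $|\nabla\Psi|\ge c/\rho$ near $\partial\M$, and a torus can be deformed in all of $\M$, with no constraint.

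Several ideas are taken from earlier work. The use of Liouville's formula in this context goes back to \cite{W}, and the separate treatment of small discs and their complement is in the spirit of \cite{BP}. The rays of Section \ref{s:link} and the bound for $\Psi$ on them come from \cite{DKM,D}, and dilations and normal translations serve as test directions already in \cite{D}. The closest precedent for our deformation argument is the paper of Ahmedou, Bartsch and Fiernkranz (\cite{ABF}) on closed surfaces. They link a collision-free torus with a fibre of a map onto $\T^N$ (see also \cite{DE}), and control collisions by a gradient bound due to Kuhl (\cite{K}). The reduction of Section \ref{s:red} and the smallest-scale argument, which treats collisions, sources and boundary together, are the contributions of this note.

Section \ref{s:red} contains the reduction. In Section \ref{s:proof} we solve the reduced problem and prove Theorem \ref{main}. Appendix \ref{app} gives the comparison estimates for $G$ that we need.

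\begin{remark}
We identify $\R^2$ with $\mathbb C$; a dot denotes the real scalar product. We write $B_r(x)$ for an open disc, $B_r=B_r(0)$ and $\di(x)=\operatorname{dist}(x,\partial\Omega)$. The letters $c,C$ stand for positive constants. ``Analytic'' means real analytic.
\end{remark}

\section{The reduced functional}\label{s:red}

Put $\la=\e^2/8$ and
$$\Gamma=-4\pi\sum_{p\in Z}\alpha_pG(\cdot,p),\qquad U_\xi=\Gamma+8\pi\sum_{j=1}^NG(\cdot,\xi_j).$$
By the symmetry of $G$ and $H$,
\begin{equation}\label{grad}
\nabla_{\xi_j}\Psi(\xi)=\nabla_xH(\xi_j,\xi_j)+\sum_{k\ne j}\nabla_xG(\xi_j,\xi_k)-\sum_{p\in Z}\frac{\alpha_p}2\nabla_xG(\xi_j,p).
\end{equation}
Let $\D$ be an open set with compact closure in $\M$. Fix $r>0$ such that, for every $\xi\in\overline\D$, the closed discs of radius $3r$ centred at $\xi_1,\dots,\xi_N$ and at the points of $Z$ are disjoint and contained in $\Omega$. All estimates in this section are uniform in $\xi\in\D$.

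We begin with a form of Liouville's formula.

\begin{lemma}\label{liou}
Let $h\in C^1(\overline B_r)$ be real and harmonic in $B_r$, and let $b=\nabla h(0)$. There is a holomorphic function $F=F[h]\in C^2(\overline B_r)$, depending analytically on $h$, such that $F(0)=e^{h(0)/2}$ and, for every $\la>0$,
$$w=h-2\log\big(|z|^2+\la|F|^2\big)\quad\text{solves}\quad-\Delta w=8\la e^{w-b\cdot z}\ \text{ in }B_r.$$
\end{lemma}

\begin{proof}
Let $k$ be holomorphic with $2\operatorname{Re}k=h-b\cdot z$ and $k(0)=h(0)/2$. Then $k'=\partial_zh-\partial_zh(0)$ vanishes at $0$. By the maximum principle, $h\mapsto k$ and $h\mapsto k'/z$ are bounded linear maps into the Banach algebra of holomorphic functions continuous on $\overline B_r$. So the function $F$ defined by
$$F''=-\frac{k'}z\,e^k,\qquad F(0)=e^{k(0)},\qquad F'(0)=0$$
depends analytically on $h$. It satisfies $F-zF'=e^k$, since both sides have the same derivative and the same value at $0$. For holomorphic $f,g$ without common zeros,
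$$\Delta\log(|f|^2+|g|^2)=\frac{4|fg'-f'g|^2}{(|f|^2+|g|^2)^2}.$$
With $f=z$ and $g=\sqrt\la F$ this gives
$-\Delta w=8\la|e^k|^2(|z|^2+\la|F|^2)^{-2}=8\la e^{w-b\cdot z}$.
\end{proof}

We extend $F[h]$ to $\overline B_{2r}$ by a fixed bounded linear operator $C^2(\overline B_r)\to C^2(\overline B_{2r})$, keeping the same name. We also fix a real $\chi\in C_c^\infty(B_{2r})$ with $\chi=1$ on $B_r$, and set
$$S(x)=2\sum_{p\in Z}\alpha_p\chi(x-p)\log|x-p|,\qquad\Omega_\xi=\Omega\setminus\Big(Z\cup\bigcup_j\overline{B_r(\xi_j)}\Big),$$
$$X_\xi=\big\{\psi\in W^{2,4}(\Omega)\cap H^1_0(\Omega)\ \big|\ \Delta\psi=0\text{ in each }B_r(\xi_j)\big\}\subset C^1(\overline\Omega).$$
Since $\partial\Omega$ is $C^2$, the Laplacian maps $W^{2,4}\cap H^1_0$ isomorphically onto $L^4(\Omega)$ (\cite[Theorem 9.15]{GT}). Thus $S-\Gamma\in W^{2,4}\cap H_0^1$, and
\begin{equation}\label{iso}
\Delta:X_\xi\to L^4(\Omega_\xi)\quad\text{is an isomorphism}.
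\end{equation}

Given $\psi\in X_\xi$, let $h_j(z)=\psi(\xi_j+z)$, $b_j=\nabla\psi(\xi_j)$ and $F_j=F[h_j]$. Our ansatz is
\begin{equation}\label{ans}
u(\la,\xi,\psi)=\psi+S-2\sum_{j=1}^N\chi(x-\xi_j)\log\big(|x-\xi_j|^2+\la|F_j(x-\xi_j)|^2\big).
\end{equation}
For $\la>0$, Lemma \ref{liou} shows that $u$ solves the equation in $B_r(\xi_j)$ as soon as $b_j=0$. It is therefore natural to solve first the intermediate problem
\begin{equation}\label{out}
\Delta u+8\la e^u=0\quad\text{in }\Omega_\xi,\qquad u=u(\la,\xi,\psi).
\end{equation}
This problem makes sense also for small $\la\le0$, because $|x-\xi_j|>r$ in $\Omega_\xi$.

We use the analytic implicit function theorem (\cite[\S15]{De}): if a map $\mathcal N(t,\psi)$ between Banach spaces is analytic near a zero at which $\partial_\psi\mathcal N$ is invertible, then the nearby zeros form the graph of an analytic map $t\mapsto\psi(t)$.

\begin{lemma}\label{ift}
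There is $\la_0\in(0,1)$ such that, for $|\la|<\la_0$ and $\xi\in\D$, problem \eqref{out} has a solution $\psi_{\la,\xi}\in X_\xi$. With $u_{\la,\xi}=u(\la,\xi,\psi_{\la,\xi})$, the following hold.
\begin{itemize}
\item[(i)] $u_{0,\xi}=U_\xi$ and $\|\psi_{\la,\xi}-\psi_{0,\xi}\|_\infty\le C|\la|$.
\item[(ii)] $h_j\in C^1(\overline B_r)$, $F_j\in C^2(\overline B_{2r})$ and $b=(b_1,\dots,b_N)$ are analytic functions of $(\la,\xi)$, bounded together with their first derivatives.
\item[(iii)] For fixed $\la>0$, the map $\xi\mapsto u_{\la,\xi}-\Gamma\in H_0^1(\Omega)$ is $C^1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\la=0$ the equation is affine in $\psi$, with linear part \eqref{iso}. Its only solution is
$$\psi_{0,\xi}=U_\xi-S+4\sum_j\chi(x-\xi_j)\log|x-\xi_j|.$$

To vary $\xi$ we pass to a fixed space. Let $\eta\in\overline\D$, take $\zeta\in C_c^\infty(B_{3r})$ with $\zeta=1$ on $B_{2r}$, and for $\xi$ near $\eta$ consider
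$$\Phi_\xi(x)=x+\sum_j\zeta(x-\eta_j)(\xi_j-\eta_j).$$
This diffeomorphism of $\overline\Omega$ is a translation on each $B_{2r}(\eta_j)$, and is the identity near $\partial\Omega$ and on each $B_{3r}(p)$. Hence $\psi\mapsto\tilde\psi=\psi\circ\Phi_\xi$ maps $X_\xi$ onto $X_\eta$ without changing $h_j$ and $F_j$, and $u(\la,\xi,\psi)\circ\Phi_\xi=u(\la,\eta,\tilde\psi)$. Problem \eqref{out} becomes
$$\mathcal N(\la,\xi,\tilde\psi):=\Delta_\xi u(\la,\eta,\tilde\psi)+8\la e^{u(\la,\eta,\tilde\psi)}=0\quad\text{in }\Omega_\eta,$$
where $\Delta_\xi$ is the pull-back of $\Delta$ by $\Phi_\xi$. The coefficients of $\Delta_\xi$ are analytic in $\xi$ with values in $L^\infty$. The functions $\Delta_\xi S=\Delta S$ and $e^S$ are bounded in $\Omega_\eta$. The logarithms in \eqref{ans} are analytic in $(\la,\tilde\psi)$ near $(0,\psi_{0,\eta})$, with values in the Banach algebra $C^2(\overline B_{2r}\setminus B_r)$. So $\mathcal N$ is analytic near $(0,\eta,\psi_{0,\eta})$ with values in $L^4(\Omega_\eta)$, and its derivative in $\tilde\psi$ at that point is \eqref{iso}. The implicit function theorem gives an analytic solution $\tilde\psi(\la,\xi)$ near $(0,\eta)$.

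For fixed $\xi$, the solutions $\psi\in X_\xi$ obtained from two centres $\eta$ agree at $\la=0$. They agree for small $\la$ by local uniqueness, and on their common interval by analyticity. A finite covering of $\overline\D$ now gives $\la_0$, (i) and (ii).

If $\la>0$, then $|z|^2+\la|F_j|^2>0$ on $\overline B_{2r}$, so $(u_{\la,\xi}-S)\circ\Phi_\xi$ is a smooth function of $\xi$ with values in $W^{2,4}\cap H^1_0$. Composing with $\Phi_\xi^{-1}$ costs one derivative, and (iii) follows.
\end{proof}

In $B_r(\xi_j)$ we have $\psi_{0,\xi}=U_\xi+4\log|x-\xi_j|$. By \eqref{grad} and Lemma \ref{ift}(ii),
\begin{equation}\label{b0}
b(\la,\xi)=8\pi\nabla\Psi(\xi)+O(\la).
\end{equation}

From now on $0<\la<\la_0$. For $z\in B_r$ write
$$u_j(z)=u_{\la,\xi}(\xi_j+z)=h_j-2\log(|z|^2+\la|F_j|^2),\qquad m_j=-\Delta u_j=8\la e^{u_j-b_j\cdot z}.$$
Since $|F_j(0)|\ge c$ and $|F_j'|\le C$, we have $|z|^2+\la|F_j|^2\ge c(|z|^2+\la)$. This gives the first two estimates in
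\begin{equation}\label{mass}
m_j\le\frac{C\la}{(|z|^2+\la)^2},\qquad\int_{B_r}|z|\,m_j\le C\sqrt\la,\qquad\int_{B_r}m_j=8\pi+O(\la).
\end{equation}
The third follows from the divergence theorem, because $h_j$ is harmonic and $u_j=h_j-4\log|z|+O(\la)$ in $C^1$ near $\partial B_r$. The function $v=u_{\la,\xi}-\Gamma$ belongs to $W^{2,4}\cap H^1_0$ and satisfies
\begin{equation}\label{res}
-\Delta v-8\la e^{\Gamma+v}=
\begin{cases}
0&\text{in }\Omega_\xi,\\
(1-e^{b_j\cdot z})\,m_j(z)&\text{at }\xi_j+z\in B_r(\xi_j).
\end{cases}
\end{equation}

\begin{lemma}\label{sol}
If $b(\la,\xi)=0$, then $u_{\la,\xi}$ solves \eqref{P} with $\e^2=8\la$. If such pairs $(\la,\xi)$ tend to $(0,\xi^*)$, then $u_{\la,\xi}$ has the asymptotic behaviour stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
The first claim is \eqref{res}. The density $8\la e^{u_{\la,\xi}}$ equals $m_j(\cdot-\xi_j)$ in $B_r(\xi_j)$ and is $O(\la)$ in $\Omega_\xi$, so \eqref{mass} gives the convergence of measures. By \eqref{ans} and Lemma \ref{ift}, $u_{\la,\xi}-U_\xi=O(\la)$ outside any fixed neighbourhood of the points $\xi_j^*$. There $U_\xi-U_{\xi^*}\to0$ uniformly, by the maximum principle applied to $H(\cdot,\xi_j)-H(\cdot,\xi_j^*)$.
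\end{proof}

It remains to see that the equation $b=0$ is variational. Define
$$I_\la(v)=\frac12\int_\Omega|\nabla v|^2-8\la\int_\Omega e^{\Gamma+v},\qquad J_\la(\xi)=-\frac1{64\pi^2}I_\la(u_{\la,\xi}-\Gamma).$$
By Lemma \ref{ift}(iii), $J_\la\in C^1(\D)$.

\begin{proposition}\label{energy}
We have $8\pi\nabla J_\la=b+O(\sqrt\la\,|b|)$. In particular, $\nabla J_\la\to\nabla\Psi$ uniformly in $\D$ as $\la\to0^+$, and for small $\la$ every critical point of $J_\la$ is a zero of $b(\la,\cdot)$.
\end{proposition}

\begin{proof}
Let $\partial_\tau$ denote differentiation with respect to $\xi$ along a unit vector $\tau=(\tau_1,\dots,\tau_N)$. In $B_r(\xi_j)$ we have $u_{\la,\xi}(x)=u_j(x-\xi_j)$, so $\partial_\tau u_{\la,\xi}=\partial_\tau u_j-\tau_j\cdot\nabla u_j$. Moreover
$$|\partial_\tau u_j|\le|\partial_\tau h_j|+\frac{4\la|F_j||\partial_\tau F_j|}{|z|^2+\la|F_j|^2}\le C,\qquad m_j\nabla u_j=\nabla m_j+m_jb_j.$$
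Thus $m_j\,\partial_\tau u_{\la,\xi}=-\tau_j\cdot\nabla m_j+O(m_j)$. Using \eqref{res}, \eqref{mass} and $|e^{b_j\cdot z}-1|\le C|b||z|$, and then integrating by parts, we obtain
\begin{align*}
-64\pi^2\partial_\tau J_\la
&=\sum_j\int_{B_r}(e^{b_j\cdot z}-1)\,\tau_j\cdot\nabla m_j+O(\sqrt\la\,|b|)\\
&=-\sum_j(b_j\cdot\tau_j)\int_{B_r}e^{b_j\cdot z}m_j+O(\sqrt\la\,|b|)
=-8\pi\,b\cdot\tau+O(\sqrt\la\,|b|).
\end{align*}
The boundary terms are $O(\la|b|)$, since $m_j=O(\la)$ on $\partial B_r$. This proves the first assertion, and the others follow from it and \eqref{b0}.
\end{proof}

\section{A linking argument: proof of Theorem \ref{main}}\label{s:proof}

The smallest length scale of a configuration $\xi\in\M$ is
$$\rho(\xi)=\min\big\{\di(\xi_j),\ |\xi_j-p|,\ |\xi_j-\xi_k|\ \big|\ 1\le j,k\le N,\ j\ne k,\ p\in Z\big\}.$$
The function $\rho$ is bounded and Lipschitz, and $\{\rho\ge t\}$ is a compact subset of $\M$ for every $t>0$. Let $\T^N=(S^1)^N$. We shall find a continuous map $\gamma:\T^N\to\M$, a set $L\subset\M$ and a number $\sigma>0$ with these properties:
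\begin{itemize}
\item[(P1)] the image of every map $\T^N\to\M$ homotopic to $\gamma$ meets $L$;
\item[(P2)] $\sup_L\Psi<\infty$;
\item[(P3)] $\rho(\xi)|\nabla\Psi(\xi)|\ge\sigma$ whenever $\rho(\xi)<\sigma$.
\end{itemize}
Assumption \eqref{h2} is used for (P1) and (P2), and assumption \eqref{h1} for (P3).

\subsection{Definition of $\gamma$ and $L$, and proof of (P1), (P2)}\label{s:link}

Let $p_1,\dots,p_N$ be a list in which each $p\in Z$ appears $N_p$ times. For a small $\delta>0$ define $\gamma:\T^N\to\M$ and $\Theta:\M\to\T^N$ by
$$\gamma(\omega)=(p_j+j\delta\omega_j)_{j=1}^N,\qquad\Theta(\xi)=\Big(\frac{\xi_j-p_j}{|\xi_j-p_j|}\Big)_{j=1}^N.$$
The circles have different radii, so no collision occurs on $\gamma(\T^N)$.

Take a unit vector $e$ which is parallel to no line through two sources. Then take distinct unit vectors $e_1,\dots,e_N$ so close to $e$ that the segments $p_j+[0,\diam\Omega]\,e_j$ and $p_k+[0,\diam\Omega]\,e_k$ are disjoint whenever $p_j\ne p_k$. Set
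$$L=\Theta^{-1}(e_1,\dots,e_N).$$

Since $\Theta\circ\gamma$ is the identity, $\Theta\circ\gamma'$ has degree one for every $\gamma'$ homotopic to $\gamma$. It is therefore onto, which proves (P1).

Let $\xi\in L$ and $j\ne k$. If $p_j\ne p_k$, then $|\xi_j-\xi_k|\ge c$, and $G(\xi_j,\xi_k)\le C$ by \eqref{A1}. If $p_j=p_k$, the two points lie on different rays from $p_j$. Then $|\xi_j-\xi_k|\ge c|\xi_j-p_j|$, and $G(\xi_j,\xi_k)\le G(\xi_j,p_j)+C$ by \eqref{A1}. As $G>0$ and $H\le C$, assumption \eqref{h2} gives
$$2\Psi(\xi)\le C+\sum_{j=1}^N(N_{p_j}-1-\alpha_{p_j})\,G(\xi_j,p_j)\le C.$$
This is (P2).

\subsection{Proof of (P3)}

Suppose that (P3) fails for every $\sigma$. Then there are $\xi^n\in\M$ with
$$\rho_n:=\rho(\xi^n)\to0,\qquad\rho_n\nabla\Psi(\xi^n)\to0.$$
After relabelling and passing to a subsequence, $\rho_n$ is the distance from $\xi_1^n$ to the boundary, to a source or to another $\xi_k^n$. We may also assume that each of these distances, divided by $\rho_n$, has a limit in $[1,\infty]$. Let
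$$I=\big\{j\ \big|\ |\xi_j^n-\xi_1^n|=O(\rho_n)\big\},\qquad\ell=\#I\in\{1,\dots,N\}.$$
We multiply \eqref{grad} by $2\pi\rho_n$ and pass to the limit for $j\in I$, along a further subsequence.

\medskip\noindent\textbf{Case 1.} \emph{$\di(\xi_1^n)/\rho_n\to\infty$.}

At most one source $p$ satisfies $|\xi_1^n-p|=O(\rho_n)$. If there is one, put $o_n=p$ and $\alpha=\alpha_p$. Otherwise put $o_n=\xi_1^n$ and $\alpha=0$; then $\rho_n=|\xi_1^n-\xi_k^n|$ for some $k$, so $\ell\ge2$. In either situation $\alpha\ne\ell-1$: in the first by \eqref{h1} and $\alpha_p>0$, in the second because $\ell\geq2$.

For $j\in I$ let $z_j=\lim(\xi_j^n-o_n)/\rho_n$. By the definition of $\rho$, these points are distinct, and they are nonzero if $\alpha>0$. By \eqref{A1}, $\rho_n\nabla_xH(\xi_j^n,y)\to0$ uniformly in $y$. So only the logarithmic terms at distance $O(\rho_n)$ survive, and
$$\sum_{k\in I\setminus\{j\}}\frac{z_j-z_k}{|z_j-z_k|^2}=\frac\alpha2\,\frac{z_j}{|z_j|^2}\qquad(j\in I),$$
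the right-hand side being $0$ if $\alpha=0$. Take the scalar product with $z_j$ and sum over $I$. Each pair $\{j,k\}$ contributes $1$ on the left, so $\ell(\ell-1)/2=\alpha\ell/2$. This contradicts $\alpha\ne\ell-1$.

\medskip\noindent\textbf{Case 2.} \emph{$\di(\xi_1^n)=O(\rho_n)$.}

Place the origin at a boundary point nearest to $\xi_1^n$, rotate the inner normal to $i$, and dilate by $1/\rho_n$. Since $\partial\Omega$ is $C^2$, it has interior and exterior tangent discs of a uniform radius $R$. The rescaled domains therefore satisfy the hypothesis of Lemma \ref{half} with $R_n=R/\rho_n$.

The rescaled sources, and the rescaled points with index outside $I$, go to infinity. Those with index $j\in I$ converge to distinct points $z_j$. We have $\operatorname{Im}z_j\ge1$, because the rescaled points stay at distance at least $1$ from $B_{R_n}(-iR_n)$. Lemma \ref{half} yields
$$\sum_{k\in I\setminus\{j\}}\frac{z_j-z_k}{|z_j-z_k|^2}=\sum_{k\in I}\frac{z_j-\bar z_k}{|z_j-\bar z_k|^2}\qquad(j\in I).$$
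Sum over $I$. The left-hand sides cancel by antisymmetry, while every term on the right has positive imaginary part. This contradiction completes the proof of (P3).

\subsection{Conclusion}

Let $K=\{\rho\ge\sigma\}$, and let $\theta\in C_c^\infty(\M)$ be equal to $1$ near $K$. The set $\M$ is connected, being obtained from $\Omega^N$ by removing finitely many closed submanifolds of codimension two. So we can choose a connected open set $\D\supset\supp\theta$ with compact closure in $\M$. We apply Section \ref{s:red} to this $\D$.

\begin{proposition}\label{crit}
For every small $\la>0$, the function $J_\la$ has a critical point in $K$.
\end{proposition}

\begin{proof}
Add a constant to $J_\la$ so that it agrees with $\Psi$ at a fixed point of $\D$. By Proposition \ref{energy} and connectedness, $J_\la\to\Psi$ in $C^1$ on compact subsets of $\D$. Hence $\Psi_\la=\Psi+\theta(J_\la-\Psi)$ belongs to $C^1(\M)$, and $\Psi_\la-\Psi$ tends to $0$ uniformly together with its gradient. By (P3), for small $\la$ we have $\rho|\nabla\Psi_\la|\ge\sigma/2$ outside $K$.

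Fix such a $\la$ and suppose that $J_\la$ has no critical point in $K$. Since $\Psi_\la=J_\la$ near the compact set $K$, it follows that $\rho|\nabla\Psi_\la|\ge2c$ on all of $\M$ for some $c>0$. A partition of unity gives a smooth vector field $V$ on $\M$ with
$$|V|\le1,\qquad V\cdot\nabla\Psi_\la\ge\tfrac12|\nabla\Psi_\la|.$$
Let $\varphi_t$ be the flow of the locally Lipschitz field $\rho V$. Along it $|\dot\rho|\le C\rho$, so $\rho$ cannot reach $0$ in finite time and the flow is global. Also $\frac d{dt}\Psi_\la(\varphi_t)\ge c$. By (P1), the image of $\varphi_t\circ\gamma$ meets $L$, whence
$$\sup_L\Psi_\la\ge\min_{\T^N}\Psi_\la\circ\gamma+ct\qquad\text{for all }t\ge0.$$
As $\Psi_\la-\Psi$ is bounded, this contradicts (P2).
\end{proof}

To select a convergent family we use the curve selection lemma (\cite{Lo,DM}). It states that if a set $A\subset\R^m$ is defined near a point $a\in\overline A$ by finitely many equations and inequalities between functions analytic near $a$, then there is a continuous path $[0,1]\to\R^m$ which starts at $a$ and lies in $A$ at all positive times.

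\begin{proof}[Proof of Theorem \ref{main}]
Consider
$$A=\big\{(\la,\xi)\in(-\la_0,\la_0)\times\D\ \big|\ \la>0,\ b(\la,\xi)=0\big\}.$$
By Propositions \ref{energy} and \ref{crit} and the compactness of $K$, the closure of $A$ contains a point $(0,\xi^*)$ with $\xi^*\in K$. The map $b$ is analytic near this point. So there is a continuous path $(\la(t),\xi(t))$, $0\le t\le1$, starting at $(0,\xi^*)$ and lying in $A$ for $t>0$.

For $0<\e^2<8\la(1)$, let $t_\e$ be the first time at which $8\la(t)=\e^2$. Since $\la(t)>0$ for $t>0$, we have $t_\e\to0$ as $\e\to0$. By Lemma \ref{sol}, the functions $u_\e=u_{\la(t_\e),\xi(t_\e)}$ have all the required properties.
\end{proof}

\begin{remark}
By \eqref{b0}, $\xi^*$ is a critical point of $\Psi$. Proposition \ref{crit} uses only the uniform convergence $\nabla J_\la\to\nabla\Psi$, so it applies equally to the reduced functional of \cite{DKM}, suitably normalized. Analyticity is needed only to pass from a convergent sequence to a convergent family.
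\end{remark}

\appendix
\section{Comparison estimates for the Green's function}\label{app}

For $x,y\in\Omega$ we have
\begin{equation}\label{A1}
\frac1{2\pi}\log\di(y)\le H(x,y)\le\frac1{2\pi}\log\diam\Omega,\qquad|\nabla_xH(x,y)|\le\frac1{2\pi\di(x)}.
\end{equation}
Both statements follow from the maximum principle. Indeed, $H(\cdot,y)$ is harmonic with boundary values $\frac1{2\pi}\log|\cdot-y|$, and $\nabla_xH(x,\cdot)$ is harmonic with boundary values $\frac1{2\pi}(x-\cdot)/|x-\cdot|^2$.

\begin{lemma}\label{half}
Let $\Omega_n$ be bounded $C^2$ domains which contain $B_{R_n}(iR_n)$ and are disjoint from $B_{R_n}(-iR_n)$, where $R_n\to\infty$. Let $G_n$ be the Green's function of $\Omega_n$, let $H_n$ be its regular part, and let $y_n\in\Omega_n$. Then, locally uniformly for $x$ in the open upper half-plane:
\begin{itemize}
\item[(i)] if $y_n\to y$ with $\operatorname{Im}y>0$, then $2\pi\nabla_xH_n(x,y_n)\to(x-\bar y)/|x-\bar y|^2$;
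\item[(ii)] if $|y_n|\to\infty$, then $\nabla_xG_n(x,y_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s_n^\pm(x)=2\operatorname{Im}x\pm|x|^2/R_n$ and
$$G_n^\pm(x,y)=\frac1{4\pi}\log\Big(1+\frac{s_n^\pm(x)\,s_n^\pm(y)}{|x-y|^2}\Big).$$
Then $G_n^-$ is the Green's function of $B_{R_n}(iR_n)$, and $G_n^+$ is that of the exterior of $B_{R_n}(-iR_n)$. By the maximum principle, $0\le G_n\le G_n^+$ for points of $\Omega_n$, and $G_n\ge G_n^-$ for points of $B_{R_n}(iR_n)$.

In case (i), $4\pi H_n(x,y_n)$ lies between the two quantities
$$\log\big(|x-y_n|^2+s_n^\pm(x)s_n^\pm(y_n)\big).$$
Both tend to $\log(|x-y|^2+4\operatorname{Im}x\operatorname{Im}y)=2\log|x-\bar y|$. In case (ii),
$$\frac{s_n^+(y_n)}{|y_n|^2}\le\frac2{|y_n|}+\frac1{R_n}\to0,$$
so $G_n(x,y_n)\to0$. In both cases we have locally uniform convergence of harmonic functions of $x$, and hence of their gradients.
\end{proof}

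\end{document}
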